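\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cov}[1]{\langle #1\rangle}

\begin{document}

\title{Immersed homology classes in manifolds\\ with torsion-free homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{\emph{Mathematics Subject Classification}: Primary 57R95; Secondary 57R42, 57R45, 55P47.}
\footnotetext{\emph{Keywords and phrases}: Realization of homology classes, immersion, singular map, infinite loop space.}

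\begin{abstract}
Crowley and Grant asked whether every integral homology class in a closed oriented manifold with torsion-free homology is represented by an immersion. We show that this holds precisely in codimensions $k\le 4$. In general the smallest multiple that always suffices is $\lfloor (k-1)/2\rfloor!$, and allowing singularities of bounded corank does not lower it.
\end{abstract}

\section{Introduction}

The Pontrjagin--Thom construction turns the representation of a homology class by a map of a given kind into a lifting problem for a classifying space. Thom \cite{Thom} showed in this way that every integral class has a multiple represented by a submanifold. His multiple depends on the dimension of the ambient manifold.

Much less is known about immersions. Grant and Sz\H ucs \cite{GSz} found mod $2$ classes that are not immersed. Crowley and Grant \cite{CG} deduced that there are integral classes which are images of fundamental classes but are not immersed. Their examples are $2$-torsion classes, detected by Bockstein operators. They left two questions open \cite[Section 1]{CG}:
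\begin{itemize}
\item Is every class in a manifold with torsion-free homology immersed?
\item Is every class of infinite order that is the image of a fundamental class immersed?
\end{itemize}
We answer both in every codimension $k$. The first answer is positive exactly for $k\le4$. More precisely, the optimal multiple in manifolds with torsion-free homology is
$$\mu_k=\lfloor (k-1)/2\rfloor!\,.$$
The second answer is negative for all $k\ge3$, and there no multiple depending only on $k$ suffices.

The same factorial, with the dimension of the class in place of $k$, is Rozhdestvenskii's lower bound in the complex version of Steenrod's problem \cite{Roz}. That bound comes from torsion. In a manifold without torsion every class is the image of a fundamental class, so our obstruction concerns only the singularities of the map.

The method starts from the paper of Sz\H ucs and Terpai \cite{SzT}. There the classifying space of singular maps is assembled one stratum at a time. Each step is a fibration of infinite loop spaces over a free infinite loop space $\Gamma T=\Omega^\infty\Sigma^\infty T$, and questions about the fibration are reduced to the Thom space $T$. We apply this reduction to both the target and the source of the lifting problem. The lower bound takes three steps.
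\begin{enumerate}[1)]
\item The target. The Thom spectrum of a stratum cannot detect $K(\Z/p,2)$, nor certain quotients by $B\Z/p^i$. This rests on the Segal conjecture \cite{Carlsson}. For the sphere spectrum and $K(\Z/p,2)$ the result is due to Lee \cite{Lee}.
\item The source. The universal example is a space of the complex cobordism spectrum, whose homology is torsion-free by Wilson \cite{W1}. We map it to another space with a fibre that is assembled from copies of $K(\Z/p,2)$. This step follows the nullification theory of Bousfield \cite{Bousfield} and Dror Farjoun \cite{DF}.
\item The comparison. The new space receives a map from $BSU$ or $SU$, where Bott's integrality theorem \cite{Bott} produces the factorial.
\end{enumerate}

\section{The classifying spectra and their strata}

\subsection{Immersions}\label{section:imm}

Manifolds are smooth, closed and oriented, and sources of maps may be disconnected. A map $f:M^{n-k}\to N^n$ \emph{realizes} the class $f_*[M]$ and also its Poincar\'e dual in $H^k(N;\Z)$. A class is \emph{immersed} if an immersion realizes it.

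Let $Y$ be a spectrum with a class $u\in H^k(Y)$. A class on a space $X$ is \emph{induced from $u$} if it equals $\varphi^*u$ for some map $\varphi:\Sigma^\infty X_+\to Y$. Such classes form a subgroup. By the Pontrjagin--Thom--Wells theorem \cite{Wells} (see \cite[Section 1]{CG}), a class in $H^k(N;\Z)$ is immersed if and only if it is induced from the Thom class of $\Sigma^\infty MSO(k)$.

\subsection{Maps of bounded corank}\label{section:corank}

A map has \emph{corank at most $r$} if $\dim\ker df\le r$ everywhere. A map with singularities from a given finite list has this property for some $r$ depending only on the list. We describe a finite dimensional model of the standard stratification by corank (compare \cite{Koschorke,Sz}).

Consider the oriented $(b-k)$-planes $P\subset\R^a\oplus\R^b$ with $\dim(P\cap\R^a)\le r$. They form an open subset $\mathcal K_r$ of a Grassmannian, which carries the oriented virtual bundle $\nu=\R^b-P$ of rank $k$. Let $a,b\to\infty$, replacing $P$ by $P\oplus\R$ when $b$ is increased. Denote by $Y_r$ the resulting Thom spectrum of $\nu$ and by $u_r\in H^k(Y_r;\Z)$ its Thom class.

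Let $f:M\to N$ have corank at most $r$. Choose a bundle monomorphism $j:TM\to\R^a$ and a splitting $f^*TN\oplus\beta=\R^b$. The images of
$$TM\oplus\beta\to\R^a\oplus\R^b,\qquad (t,w)\mapsto (j(t),\,df(t)+w)$$
define a map $M\to\mathcal K_r$ that pulls $\nu$ back to $f^*TN-TM$. By the Pontrjagin--Thom construction, the class realized by $f$ is induced from $u_r$.

On the stratum $\mathcal K_r\setminus\mathcal K_{r-1}$ the projection $P\to\R^b$ has a kernel $\kappa$ of rank $r$ and a cokernel $\lambda$ of rank $k+r$. The stratum is a vector bundle over the space of pairs $(\kappa,\lambda)$ with an orientation of $\lambda-\kappa$. Its normal bundle is $\Hom(\kappa,\lambda)$, and $\nu$ restricts to $\lambda-\kappa$. Hence $Y_0=\Sigma^\infty MSO(k)$, and there are cofibre sequences
\begin{equation}\label{eq:strata}
Y_{r-1}\to Y_r\to BG_r^{\,\Hom(\kappa,\lambda)+\lambda-\kappa}.
\end{equation}
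Here $G_r=\{(g,h)\in O(r)\times O(k+r):\det g=\det h\}$, and $BG^W$ is the Thom spectrum of a virtual representation $W$ of $G$. Applying $\Omega^\infty$ to \eqref{eq:strata} gives the analogues of the key bundles of \cite{Sz,SzT}. Each $Y_r$ is bounded below and of finite type.

\subsection{Quoted results}\label{section:quoted}

For a spectrum $E$ we write $E_j=\Omega^\infty\Sigma^jE$ when $E$ is $MU$, $BP$ or $ku$, and $E\cov j$ for the $(j-1)$-connected cover. Put $d=\lceil k/2\rceil$, so that $\mu_k=(d-1)!$.

\begin{enumerate}[(A)]
\item (Bott \cite{Bott}.) The Chern class $c_d$ takes the value $\pm(d-1)!$ on a generator of $\pi_{2d}(BU)$. Its suspension $x_{2d-1}$ takes the same value on a generator of $\pi_{2d-1}(U)$. These classes generate the cohomology rings. Hence every class in $H^k(BSU)$, for $k$ even, and in $H^k(SU)$, for $k$ odd, takes values divisible by $\mu_k$ on $\pi_k$.
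\item (Wilson \cite{W1,W2}.) The spaces $MU_k$ have torsion-free homology. For every space $X$ the map $BP^i(X)\to BP\cov1^i(X)$ is onto if $i\le 2p+2$. Here, and only here and in Section \ref{section:fibre}, $BP\cov1$ is the truncated Brown--Peterson spectrum with homotopy $\Z_{(p)}[v_1]$.
\item (Carlsson \cite{Carlsson}.) For a finite group $V$ let $\bS^V$ be the spectrum associated to the groupoid of finite $V$-sets under disjoint union. If $V$ is a $p$-group, the natural map $\bS^V\to F(BV_+,\bS)$ is an equivalence after $p$-completion. By the Segal--tom Dieck splitting \cite{LMS}, $\Sigma^\infty BV_+$ is a summand of $\bS^V$.
\end{enumerate}

\section{Rigid spectra and negligible spaces}\label{section:rigid}

Fix a prime $p$. Write $\hat Y$ for the $p$-completion of $Y$, and put $K=K(\Z/p,2)$.

For a cyclic $p$-group $C$ we regard $BC$ as a topological abelian group. An action of $BC$ on a space $Z$ is \emph{homotopically trivial} if the action map $BC\times Z\to Z$ is homotopic to the projection. No higher coherence is required. Let $Z_{hBC}$ denote the Borel construction.

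We call a spectrum $Y$ \emph{rigid} if $Z\to Z_{hBC}$ induces an isomorphism in $\hat Y$-cohomology for every $C$ and every homotopically trivial action. Rigidity depends only on $\hat Y$. Rigid spectra are closed under suspensions, desuspensions, cofibres, retracts and homotopy limits.

A map of spaces is \emph{invisible} if it induces an isomorphism in $\hat Y$-cohomology for every rigid $Y$. Mod $p$ homology isomorphisms are invisible. A space $X$ is \emph{negligible} if $X\to *$ is invisible.

\begin{lemma}\label{lemma:formal}
\begin{enumerate}[a)]
\item A fibration with negligible fibres is invisible. Negligible spaces are closed under retracts, filtered homotopy colimits, and extensions by fibrations.
\item $K(\pi,n)$ is negligible if $n\ge2$ and $\pi$ is a $p$-torsion abelian group. So is $K(\Z,n)$ for $n\ge3$.
\item $\Omega^\infty(E\wedge K)$ is negligible for every connective spectrum $E$.
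\end{enumerate}
\end{lemma}

\begin{proof}
a) For a fibration $X\to B$ with fibres $X_b$, the spectrum $F(X_+,\hat Y)$ is the homotopy limit over $B$ of the spectra $F(X_{b+},\hat Y)$. The first statement follows, and the others are immediate.

b) Taking $Z=*$ in the definition shows that $K$ is negligible. Extensions and filtered colimits give $K(\pi,2)$, and path fibrations give larger $n$. The map $K(\Z/p^\infty,n-1)\to K(\Z,n)$ is a mod $p$ homology isomorphism.

c) Let $T$ be a wedge of copies of $S^i\wedge K$, where $i\ge0$. By the Snaith splitting \cite{Snaith}, $\Sigma^\infty\Gamma T$ is the wedge of the spectra $(\Sigma^\infty T^{\wedge j})_{h\Sigma_j}$ for $j\ge1$. Since $F(T,\hat Y)=0$, we have $F(T^{\wedge j},\hat Y)^{h\Sigma_j}=0$. So $\Gamma T$ is negligible. The skeleta of $E$ give fibrations
$$\Omega^\infty(E^{(i-1)}\wedge K)\to\Omega^\infty(E^{(i)}\wedge K)\to\Gamma T$$
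with $T$ of this form. Apply a) inductively and pass to the colimit.
\end{proof}

\section{Formulation of the result}

We list the steps of the argument as Claims and prove them in the next section. The upper bound comes from connective $K$-theory.

\begin{claim}\label{claim:upper}
If $x\in H^k(N;\Z)$ lifts to $ku^k(N)$, then $\mu_kx$ is immersed.
\end{claim}

The next two Claims concern the target of the lifting problem.

\begin{claim}\label{claim:sphere}
The sphere spectrum is rigid.
\end{claim}

\begin{claim}\label{claim:thom}
For every compact Lie group $G$ and virtual representation $W$, the spectrum $BG^W$ is rigid. Hence, by \eqref{eq:strata}, every $Y_r$ is rigid.
\end{claim}

We turn to the source. Its key property is the following.

\begin{claim}\label{claim:fibre}
Let $\Theta\in BP_*$ be homogeneous and congruent mod $p$ to a unit multiple of $v_1^e$, where $e\ge1$. Then $\Omega^\infty\bigl((\Sigma^jBP/\Theta)\cov3\bigr)$ is negligible for every $j\in\Z$.
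\end{claim}

This lets us transport a class from $BP_k$ to $B SU$ or $SU$.

\begin{claim}\label{claim:bott}
Let $Y$ be rigid, $u\in H^k(\hat Y;\Z_p)$ and $k\ge5$. Every class on $BP_k$ induced from $u$ takes a value in $\mu_k\Z_p$ on $1\in\pi_k(BP_k)$.
\end{claim}

Finally we need to return to finite complexes. Below, $u_r$ also denotes the Thom class of $\hat Y_r$ with coefficients in $\Z_p$ or $\F_p$.

\begin{claim}\label{claim:compact}
Let $X$ be a CW complex with finite skeleta, and let $x$ lie in $H^k(X;\Z_p)$ or $H^k(X;\F_p)$. If the restriction of $x$ to every skeleton is induced from $u_r\in H^k(\hat Y_r)$, then so is $x$.
\end{claim}

Together the Claims give our main result.

\begin{theorem}\label{thm:main}
Let $k\ge1$.
\begin{enumerate}[a)]
\item If $N$ has torsion-free homology, then $\mu_kx$ is immersed for every class $x\in H^k(N;\Z)$.
\item For every $r\ge0$ there are a manifold $N$ with torsion-free homology and a class $x\in H^k(N;\Z)$ such that $mx$ is realized by a map of corank at most $r$ if and only if $\mu_k$ divides $m$.
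\end{enumerate}
In particular, all classes of codimension $k$ in all manifolds with torsion-free homology are immersed if and only if $k\le4$.
\end{theorem}

\section{Proofs of the Claims}

\subsection{Proof of Claim \ref{claim:upper}}

Let $k=2d$. A lift of $x$ gives a map $N\to ku_k\to BU$, classifying the stable class of a complex bundle $\xi$ of some rank $l\ge d$. The space $ku_k$ is $(k-1)$-connected, so (A) gives $c_d(\xi)=\pm\mu_kx$.

We show that $c_d(\xi)$ is immersed, by the transfer argument behind Snaith's splitting of $BU$ \cite{SnaithBU}. Let $\sigma$ be the tautological bundle over the Grassmann bundle $Gr_d(\xi)\to N$. Compose the Becker--Gottlieb transfer \cite{BG} with the zero section of $\sigma$:
$$\Sigma^\infty N_+\to\Sigma^\infty Gr_d(\xi)_+\to\Sigma^\infty MU(d)\to\Sigma^\infty MSO(2d).$$
The Thom class pulls back to the transfer of $c_d(\sigma)$. In the universal case, with Chern roots $t_1,\dots,t_l$, the fixed point formula for the transfer gives $\sum_{|I|=d}\prod_{i\in I}t_i=c_d$, as required.

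Let $k=2d-1$. Now the lift gives $N\to ku_k\to U$, and the composite factors through some $U(l)$ with $l\ge d$. By (A) and connectivity, $x_{2d-1}$ pulls back to $\pm\mu_kx$, and the generators of smaller degree pull back to zero. The reflection map $\Sigma(\CP^{l-1}_+)\to U(l)$ has a stable retraction \cite{Miller}. Follow this retraction by
$$\Sigma(\CP^{l-1}_+)\to\Sigma MU(d-1)\to MSO(2d-1),$$
where the first map is the zero section of $d-1$ copies of the Hopf bundle. The Thom class restricts to a generator on $\Sigma(\CP^{l-1}_+)$. Its pullback to $U(l)$ is therefore $\pm x_{2d-1}$ plus decomposables, and its pullback to $N$ is $\pm\mu_kx$. \qed

\subsection{Proof of Claim \ref{claim:sphere}}

The space $Z_{hBC}$ is the realization of the simplicial space $n\mapsto B(C^n)\times Z$. So $F((Z_{hBC})_+,\hat\bS)$ is the totalization of a cosimplicial spectrum with terms
$$F(Z_+,X^n),\qquad X^n=F(B(C^n)_+,\hat\bS).$$
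The action enters only through the last coface in each degree. Since the action is homotopically trivial, all cofaces are homotopic to the maps induced by
$$d^0,\dots,d^{n+1}:X^n\to X^{n+1}.$$
Here $d^0$ comes from omitting the first coordinate of $C^{n+1}$, $d^i$ from adding the $i$-th and $(i+1)$-st coordinates, and $d^{n+1}$ from omitting the last one.

By (C), $X^n$ is the completion of $\bS^{C^n}$, naturally with respect to homomorphisms. Send a finite $C^{n+1}$-set to the fixed point set of the first factor $C$, with the action of the remaining factors. This preserves disjoint unions and so defines $s:X^{n+1}\to X^n$. For $n\ge1$ we have, as maps $X^n\to X^n$,
\begin{equation}\label{eq:extra}
sd^0\simeq\mathrm{id},\qquad sd^{i+1}\simeq d^is\quad(0\le i\le n).
\end{equation}
These identities hold already for finite sets. For $i\ge1$ the first factor is not involved in the coface. For $i=0$, let $T$ be a $C^n$-set. The first two factors of $C^{n+1}$ act on $d^1T$ in the same way, so the second acts trivially on the fixed points of the first. This says that $sd^1T=d^0sT$.

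Put $\delta=\sum(-1)^id^i$. By \eqref{eq:extra}, $s\delta+\delta s$ is the identity on $\pi_*F(Z_+,X^n)$ for $n\ge1$. In degree $0$ we have $d^0\simeq d^1$, so $\delta=0$. Thus the $E_2$-term of the Bousfield--Kan spectral sequence is concentrated in cosimplicial degree $0$, where it is $\pi_*F(Z_+,\hat\bS)$. The spectral sequence then converges completely, and the Claim follows. \qed

\subsection{Proof of Claim \ref{claim:thom}}

The equivariant sphere $S^W$ lies in the thick subcategory of $G$-spectra generated by the orbits $G/H_+$ \cite{LMS}. Taking homotopy orbits, $BG^W$ lies in the thick subcategory generated by the spectra $\Sigma^\infty BH_+$ with $H\subset G$ closed. It is therefore enough to treat $W=0$ for all these subgroups.

Let $G$ be a finite $p$-group. The spectrum $F(BG_+,\bS)$ is a homotopy limit of spheres, so it is rigid. By (C), $\Sigma^\infty BG_+$ is a retract of it after completion. This proves the Claim for finite $p$-groups and all $W$.

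For general $G$ we use approximation by finite subgroups, as in \cite{Feshbach}. Let $T$ be a maximal torus, with Lie algebra $\mathfrak t$. Let $L$ be the preimage in $N_G(T)$ of a Sylow $p$-subgroup $P$ of $N_G(T)/T$. The Euler characteristic of $G/L$ is prime to $p$. By the transfer, $\Sigma^\infty BG_+$ is a retract of $\Sigma^\infty BL_+$ after completion, so it suffices to treat $L$.

The class of $L$ in $H^2(P;T)$ is killed by $|P|$, so it comes from the $|P|$-torsion subgroup of $T$. Hence, for large $i$, there are increasing finite $p$-subgroups $L_i\subset L$ that map onto $P$ and meet $T$ in its $p^i$-torsion subgroup. Each $L/L_i$ is a torus. The projection $L/L_i\to L/L_{i+1}$ is its $p$-th power map, which is zero on reduced mod $p$ cohomology.

Let $D_i$ be the Spanier--Whitehead dual of $(L/L_i)_+$, with its $L$-action. These spectra form a tower
$$\bS\to\dots\to D_{i+1}\to D_i.$$
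By equivariant Atiyah duality \cite{LMS}, $(D_i)_{hL}\simeq BL_i^{-\mathfrak t}$, which is rigid by the previous case.

Let $\bar D_i$ be the cofibre of $\bS\to D_i$. Its mod $p$ homology lies in degrees $-\dim T,\dots,-1$, and the transition maps vanish on it. By the homotopy orbit spectral sequence, a composite of $\dim T$ transition maps vanishes on $H_*((\bar D_i)_{hL};\F_p)$. This tower is uniformly bounded below, so mod $p$ homology commutes with its homotopy limit. The limit is therefore trivial after completion. Consequently
$$\Sigma^\infty BL_+\to\operatorname{holim}_i\,(D_i)_{hL}$$
is a $p$-adic equivalence with rigid target. \qed

\subsection{Proof of Claim \ref{claim:fibre}}\label{section:fibre}

Let $R=BP/(p,v_1)$. It is a $BP$-module and a ring spectrum, for every $p$ \cite{Strickland}, and $R_*=\F_p[v_2,v_3,\dots]$. Put $h=2p+2$.

\emph{Step 1. The unit $\Sigma^h\bS\to\Sigma^hR$ factors through $R\wedge K$.}

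Let $\iota\in H^2(K;\F_p)$ be the fundamental class, and let $Q_0,Q_1$ be the Milnor operations. The class $Q_1Q_0\iota\in H^h(K;\F_p)$ is nonzero. Indeed, under the map $B(\Z/p)^2\to K$ given by the product of the one-dimensional generators, it pulls back to $\pm(y_1^py_2-y_1y_2^p)$, where $y_1,y_2$ are their Bocksteins.

Apply the connecting map $H\Z_{(p)}\to\Sigma^{2p-1}BP\cov1$ to the integral Bockstein of $\iota$. The result lies in $BP\cov1^h(K)$ and reduces to a unit multiple of $Q_1Q_0\iota$. By (B) it lifts to a class $\rho\in\widetilde{BP}{}^h(K)$. This construction is due to Tamanoi \cite{Tamanoi}.

The fibre of $R\wedge K\to H\F_p\wedge K$ has no homotopy below degree $2p^2$, and $h-1<2p^2$. So $\tilde R_h(K)\to\tilde H_h(K;\F_p)$ is onto. We can therefore choose $\alpha\in\tilde R_h(K)$ with $\langle\rho,\alpha\rangle=1\in R_0=\F_p$. The composite
$$\Sigma^h\bS\xrightarrow{\alpha}R\wedge K\xrightarrow{1\wedge\rho}\Sigma^hR\wedge BP\to\Sigma^hR$$
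is then the unit.

\emph{Step 2. The space $\Omega^\infty\bigl((\Sigma^jR)\cov2\bigr)$ is negligible for every $j$.}

Write $(\Sigma^jR)\cov h=\Sigma^hM$, so that $M$ is connective. The multiplication $R\wedge\Sigma^hM\to\Sigma^jR$ lifts to $\Sigma^hM$ by connectivity. By the uniqueness of lifts to a connective cover, this gives a retraction of $M\to R\wedge M$. Smashing the factorization of Step 1 with $M$, we see that $\Sigma^hM$ is a retract of $M\wedge R\wedge K$. By Lemma \ref{lemma:formal}~c), the space $\Omega^\infty\Sigma^hM$ is negligible. The remaining Postnikov layers are spaces $K(\pi,n)$ with $2\le n<h$ and $p\pi=0$. They are negligible by Lemma \ref{lemma:formal}~b).

\emph{Step 3.} Put $F=(\Sigma^jBP/\Theta)\cov3$. Since $p$ does not divide $\Theta$, the homotopy of $BP/\Theta$ is torsion-free. Multiplication by $p$ is null on $BP/p$, so $\Theta$ acts on $BP/p$ as a unit multiple of $v_1^e$. Therefore
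$$\Sigma^{-1}F/p\simeq\bigl(\Sigma^{j-1}BP/(p,v_1^e)\bigr)\cov2.$$
The spectrum $BP/(p,v_1^e)$ is built from $e$ suspensions of $R$ by cofibre sequences that are short exact on homotopy. Such sequences remain cofibre sequences on passing to connective covers. By Step 2, $\Omega^\infty(\Sigma^{-1}F/p)$ is negligible.

By extensions and a filtered colimit, the same holds for $\Omega^\infty(\Sigma^{-1}F/p^\infty)$. This space is the fibre of $\Omega^\infty F\to\Omega^\infty F[1/p]$. The base is simply connected and rational, so it is mod $p$ acyclic. Hence $\Omega^\infty F$ is negligible. \qed

\subsection{Proof of Claim \ref{claim:bott}}

If $d\le p$, then $\mu_k$ is a unit in $\Z_p$ and there is nothing to prove. Otherwise write $d=a+e(p-1)$ with $1\le a\le p-1$ and $e\ge1$. Put
$$k_0=k-2e(p-1),\qquad E=\Sigma^{k_0}BP.$$
Thus $k_0=2a$ for even $k$, and $k_0=2a-1$ for odd $k$.

\emph{Step 1. A map from $K$-theory.}
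Let $s_a:BU\to BP_{2a}$ represent the $a$-th Newton polynomial in the Conner--Floyd Chern classes \cite{CF}. It is additive, and it sends a line bundle with Euler class $x$ to $x^a$. Let $\Theta\in\pi_{2d-2a}BP$ be the image under $s_a$ of the Bott generator of $\pi_{2d}(BU)$.

Write $x=\exp t$ for the exponential of the formal group law of $BP$. Then $D=d/dt$ is its invariant derivation, and it acts on $BP_*[[x]]$. The Bott generator pulls back to $\prod_i(H_i-1)$ on $(S^2)^d$, where $H_i$ are the Hopf bundles. Expanding this product gives, with a suitable sign for the generator,
$$\Theta=(D^dx^a)\big|_{x=0}.$$
Modulo $p$ the operator $D^p$ is again an invariant derivation, so it is a constant multiple of $D$. We have $\exp t=t-(v_1/p)t^p+\cdots$, so the constant is $-(p-1)!\,v_1\equiv v_1$. It follows that
$$\Theta\equiv v_1^e\,(D^ax^a)\big|_{x=0}=a!\,v_1^e\pmod p,$$
and $a!$ is a unit.

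For even $k$ put $B=BSU$ and restrict $s_a$ to it. For odd $k$ put $B=SU$ and restrict $\Omega s_a$ to it. As $B$ is $2$-connected, we obtain a map
$$g:B\to\Omega^\infty(E\cov3)$$
that sends a generator of $\pi_k(B)$ to $\Theta\in\pi_kE$.

\emph{Step 2. Multiplication by $\Theta$ gives an invisible map $BP_k\to\Omega^\infty(E\cov3)$.}
Since $k\ge5$, this map factors as
$$BP_k\to Z=\Omega^\infty(E\cov4)\to Z'=\Omega^\infty(E\cov3).$$
Multiplication by $\Theta$ is injective on $BP_*$, so the first map has fibre $\Omega^\infty\bigl((\Sigma^{k_0-1}BP/\Theta)\cov3\bigr)$. It is invisible by Claim \ref{claim:fibre}.

If $\pi_3E=0$, the second map is an equivalence. Otherwise $k$ is odd and $\pi_3E=\Z_{(p)}$. We then have a fibre sequence of infinite loop spaces
$$K(\Z_{(p)},2)\to Z\to Z'\to K(\Z_{(p)},3).$$
Let $Z_i$ be the pullback of $Z'$ along the Bockstein $K(\Z/p^i,2)\to K(\Z_{(p)},3)$. Then $Z_i=Z_{hBC}$ with $C=\Z/p^i$. The group $BC$ acts on $Z$ by translation, through a map
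$$BC\to\CP^\infty\to K(\Z_{(p)},2)\to Z.$$
The space $\CP^\infty$ has only even cells, and the even homotopy groups of $Z$ vanish. So this map is null-homotopic and the action is homotopically trivial.

By the definition of rigidity, each map $Z\to Z_i$ is invisible. The map $\operatorname{hocolim}Z_i\to Z'$ has fibre $K(\Q,2)$, so it is a mod $p$ homology isomorphism. Hence $Z\to Z'$ is invisible.

\emph{Step 3.} Let $\varphi:\Sigma^\infty(BP_k)_+\to\hat Y$ be any map. By Step 2 it factors up to homotopy through a map $\varphi':\Sigma^\infty Z'_+\to\hat Y$. The element $1\in\pi_k(BP_k)$ and a generator of $\pi_k(B)$ have the same image $\Theta$ in $\pi_k(Z')$. So the value of $\varphi^*u$ on $1$ is a value of $g^*\varphi'^*u\in H^k(B;\Z_p)$ on $\pi_k(B)$. By (A) it lies in $\mu_k\Z_p$. \qed

\subsection{Proof of Claim \ref{claim:compact}}

The groups $[\Sigma^\infty X^{(n)}_+,\hat Y_r]$ are finitely generated $\Z_p$-modules, so they are compact. In each of them, the maps inducing $x|_{X^{(n)}}$ form a nonempty closed subset. The inverse limit of these subsets is nonempty. By the Milnor sequence, a point of it comes from a map $\Sigma^\infty X_+\to\hat Y_r$. This map induces $x$, because restriction to $X^{(k)}$ is injective on $H^k$. \qed

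\subsection{Proof of Theorem \ref{thm:main}}\label{section:proof}

If $N$ has torsion-free homology, its Atiyah--Hirzebruch spectral sequence for $ku$ collapses. So a) follows from Claim \ref{claim:upper}. For $k\le4$ we have $\mu_k=1$, and b) follows from a).

Let $k\ge5$ and $X=MU_k$. This space is $(k-1)$-connected, with fundamental class $\iota\in H^k(X;\Z)$. By (B) its homology groups are free of finite rank. It therefore has a cell structure with finite skeleta and zero cellular differentials.

For $n>k$, embed a finite polyhedron equivalent to $X^{(n)}$ in $\R^l$ with $l$ large. Let $N_n$ be the boundary of a smooth regular neighbourhood. By general position, the projection $N_n\to X^{(n)}$ has a homotopy section. Lefschetz duality gives
$$H_i(N_n)\cong H_i(X^{(n)})\oplus H^{l-1-i}(X^{(n)}),$$
which is torsion-free. Let $x_n\in H^k(N_n;\Z)$ be the pullback of $\iota$.

Let $I_n$ be the subgroup of integers $m$ for which $m\iota|_{X^{(n)}}$ is induced from $u_r$. If $mx_n$ is realized by a map of corank at most $r$, then $m\in I_n$, by Section \ref{section:corank} and the homotopy section. In particular $\mu_k\in I_n$ by a). The groups $I_n$ decrease and all contain $\mu_k$, so they are equal to a fixed group $m_0\Z$ for large $n$.

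Let $p$ be any prime. By Claim \ref{claim:compact}, $m_0\iota$ is induced from the Thom class of $\hat Y_r$. The inducing map extends over the localization $X_{(p)}$. Restrict it along the map $BP_k\to X_{(p)}$ given by Quillen's splitting, which sends $1$ to $1$ in $\pi_k$. Claims \ref{claim:thom} and \ref{claim:bott} give $m_0\in\mu_k\Z_p$. As this holds for every $p$, we get $m_0\Z=\mu_k\Z$. Thus $(N_n,x_n)$ satisfies b) for large $n$. \qed

\begin{remark}
The compactness argument gives no bound on the dimension of the manifolds in Theorem \ref{thm:main}~b). We do not determine the smallest dimension in which a counterexample exists.
\end{remark}

\section{Applications}

Call a homology class \emph{Steenrod representable} if some map of a manifold realizes it. For $k\ge5$, Theorem \ref{thm:main} already gives Steenrod representable classes of infinite order that are not immersed. If torsion is allowed in $N$, such classes exist for all $k\ge3$, and there is no uniform multiple. The bound $k\ge3$ is optimal, since all classes of codimension $1$ or $2$ are embedded \cite{Thom}. The method of \cite{CG} gave no example in codimension $3$, even of finite order.

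\begin{theorem}\label{thm:unbounded}
Let $k\ge3$ and $r,s\ge1$. There are a manifold $N$ and a Steenrod representable class $x\in H^k(N;\Z)$ of infinite order such that $mx$ is realized by a map of corank at most $r$ only if $2^s$ divides $m$.
\end{theorem}

\begin{proof}
Take $p=2$ and $X=K(\Z,k)$. This space is negligible by Lemma \ref{lemma:formal}, so $2^{s-1}\iota$ is not induced from the Thom class of $\hat Y_r$. By Claim \ref{claim:compact} the same holds on some skeleton $X^{(n)}$ with $n>k$. Hence, on this skeleton, $m\iota$ is induced from $u_r$ only if $2^s$ divides $m$. Form $(N_n,x_n)$ as in Section \ref{section:proof}. Every integral class has an odd multiple that is Steenrod representable \cite{Novikov}. Take such a multiple of $x_n$ as $x$.
\end{proof}

Our second application concerns algebraic cycles. They need not be homologous to combinations of smooth subvarieties \cite{HRT}. We show that from complex codimension $3$ on they need not even be represented by $C^\infty$ immersions. The cycles used are the torsion classes on $BPGL_l$ studied by Gu \cite{Gu}.

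\begin{theorem}\label{thm:algebraic}
\begin{enumerate}[a)]
\item If $\alpha$ is a cycle of codimension $d$ on a smooth complex projective variety, then $(d-1)!$ times its cohomology class is immersed.
\item Let $p<d$ be a prime and $r\ge0$. There are a smooth complex projective variety and a cycle of codimension $d$ on it such that no multiple prime to $p$ of its class is realized by a $C^\infty$ map of corank at most $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
By resolution of singularities the class of $\alpha$ lifts to $MU^{2d}$, hence to $ku^{2d}$. So a) follows from Claim \ref{claim:upper}.

For b), let $K^{(n)}$ be a finite skeleton of $K$. By Serre's theorem \cite{Brauer}, every torsion class in $H^3$ of a finite complex is the obstruction class of a $PGL_l(\mathbb C)$-bundle for some $l$. Apply this to the integral Bockstein of $\iota$. The classifying map factors through a smooth quasi-projective approximation $V$ of $BPGL_l$ \cite{Totaro}.

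The obstruction class $\delta\in H^3(V;\Z)$ is the Bockstein of a class in $H^2(V;\Z/l)$. This group equals the motivic cohomology group $H^{2,2}(V;\Z/l)$ \cite{SV}. So $\delta$ comes from $H^{3,2}(V;\Z)$. Voevodsky's operation $Q_1$ \cite{Voevodsky} sends its reduction to
$$H^{2p+2,p+1}(V;\Z/p)=CH^{p+1}(V)/p,$$
and Betti realization takes this operation to the topological $Q_1$, up to a unit. Lift the resulting class to a cycle $\alpha_0$ on a smooth projective compactification $\bar V$.

Put $j=d-p-1$ and consider $\alpha_0\times\{\mathrm{pt}\}$ on $\bar V\times\CP^j$. Modulo $p$ its class pulls back to a unit multiple of $Q_1Q_0\iota\times t^j$ on $K^{(n)}\times\CP^j$, where $t$ is the hyperplane class.

Suppose that for every $n$ a multiple prime to $p$ of this cycle is realized with corank at most $r$. By Claim \ref{claim:compact}, the class $Q_1Q_0\iota\times t^j$ on $K\times\CP^j$ is induced from $u_r$. The projection $K\times\CP^j\to\CP^j$ is invisible, so this class is pulled back from $\CP^j$. That is impossible, because $Q_1Q_0\iota\ne0$.
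\end{proof}

\begin{cor}
The classes of all algebraic cycles of codimension $d$ on all smooth complex projective varieties are immersed if and only if $d\le2$. \qed
\end{cor}

\begin{remark}
Theorem \ref{thm:algebraic} shows that the optimal multiple for algebraic cycles divides $(d-1)!$ and has the same prime divisors. This determines it for $d\le4$. We do not know whether it equals $(d-1)!$ for all $d$.
\end{remark}

\end{document}
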